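\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Oracle Inequality for\\
Low-Rank Covariance Function Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the oracle inequality of Koltchinskii,
Lounici and Tsybakov for the nuclear norm penalized estimator of the covariance
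function of a Gaussian process observed in white noise. The estimator is a
projection onto the cone of non-negative definite kernels. Diagonalizing its
difference with the oracle reduces the inequality to a bound on scalar
quadratics, which yields the trace and rank terms together. No subdifferential
and no decomposition along the support of the oracle is needed. The resulting
deterministic bound is exact in the worst case, and it corrects a constant in
the original statement. We also prove the matching minimax lower bound without
using the entropy of the Grassmannian.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Suppose that we are given $n$ independent trajectories $X_1,\dots,X_n$ of the
process
\begin{equation}\label{model}
dX(t)=S(t)\,dt+\sigma\,dW(t),\qquad
S(t)=\sum_{k=1}^r\sqrt{\lambda_k}\,\xi_k\varphi_k(t),\qquad t\in[0,1].
\end{equation}
The Brownian motion $W$ and the standard normal variables $\xi_k$ are
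independent, and $\sigma>0$ is known. The rank $1\le r\le\infty$, the summable
weights $\lambda_k>0$ and the orthonormal functions $\varphi_k\in L_2[0,1]$ are
unknown. The object to be estimated is the covariance function of the signal,
\begin{equation}\label{K}
K=\sum_{k=1}^r\lambda_k\,\varphi_k\otimes\varphi_k\in L_2([0,1]^2).
\end{equation}

\citet{KLT16} estimate $K$ by least squares with a nuclear norm penalty over
non-negative definite kernels. Their main result, from which their rates of
convergence are derived, is a sharp oracle inequality, that is, one with
constant $1$ in front of the approximation error. It is stated in deterministic
form as their Theorem~1 and in probability as their Theorem~3. (We follow the
numbering of the arXiv version of April 2015.)

For the deterministic part they refer to \citet[Theorem~1]{KLT11} and
\citet[Theorem~1]{Lounici}. In those papers the trace term and the rank term
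are obtained by separate arguments. The second one uses the description of the
subdifferential of the nuclear norm due to \citet{Watson}, monotonicity of
subdifferentials, and a subgradient selected by trace duality. It then splits
the noise along the support of the oracle and bounds the pieces one by one.
Other analyses of soft thresholding lose the leading constant $1$; see, for
example, \citet{Shah} and \citet[Lemma~4.4]{MPP}. Except for that of
\citet{Lounici}, these results concern matrices with no sign constraint.

Our proof rests on the sign constraint. On the cone of non-negative definite
matrices the penalty is linear, so it can be absorbed into the noise, and the
shifted noise is itself non-negative definite. Consequently, only the positive
eigenvalues of the difference between the oracle and the estimator contribute
to the error. Their number is at most the rank of the oracle, and their sum is
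at most its trace.

The ingredients are classical. The optimality condition from which we start is
also the starting point of \citet{KLT11}. The count of positive eigenvalues is
a case of Weyl's monotonicity principle and appears, for instance, as Lemma~1
in \citet{Coles}. Positivity has been exploited for low-rank recovery by
\citet{OH} and \citet{SLH}, and projections onto density matrices are analyzed
by \citet{XK}. We have not found the argument below, or the exact bound that it
gives, in the literature. The paper contains the following results.
\begin{enumerate}
\item We prove the deterministic inequality in a few lines
(Theorem~\ref{th:det}). With a standard net bound, proved here in full, it
gives the main oracle inequality under the original assumptions and with
explicit constants (Theorem~\ref{th:main}).
\item We obtain the constant $1$ in the rank term, in place of
$(1+\sqrt2)^2/4$ in \citet{KLT11}, and show that it is optimal. The smaller
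value $(1+\sqrt2)^2/8$ printed in Theorem~1 of \citet{KLT16} is incorrect.
Section~\ref{sec:exact} gives a counterexample and a hypothesis under which the
printed bound does hold. Their Theorem~3 is not affected.
\item As a complement, we give a short proof of their minimax lower bound
(Theorem~\ref{th:lower}).
\end{enumerate}
We do not revisit the adaptive choice of the dimension or the estimation
of~$\sigma^2$.

\section{Definitions and notation}

Fix an orthonormal basis $(e_k)_{k\ge1}$ of $L_2[0,1]$ and integers
$n,l\ge1$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner
product and the norm in $L_2([0,1]^2)$. Let $\cS_l$ be the space of symmetric
kernels in the span of $\{e_j\otimes e_k:\ j,k\le l\}$. We identify such a
kernel with its $l\times l$ matrix of coefficients, so that
$\langle A,B\rangle=\tr(AB)$ on $\cS_l$. The identity matrix is $I$, and
$\|\cdot\|_1$, $\|\cdot\|_F$, $\|\cdot\|_\infty$ are the nuclear, Frobenius and
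spectral norms. The closed convex cone of non-negative definite elements of
$\cS_l$ is denoted by $\cS_l^+$. On this cone,
$\|A\|_1=\tr(A)=\langle A,I\rangle$.

Let $\lambda_{\max}$ be $\sup_k\lambda_k$, or any upper bound for it, and put
$\kappa=\lambda_{\max}+\sigma^2$. The orthogonal projection $K^{(l)}$ of $K$
onto $\cS_l$ is the upper left $l\times l$ block of $K$ in the basis $(e_k)$.
Hence
\[
K^{(l)}\in\cS_l^+,\qquad \|K^{(l)}\|_\infty\le\lambda_{\max},\qquad
\rank(K^{(l)})\le r\wedge l .
\]
By \eqref{model}, the vectors ${\rm x}_i=\big(\int_0^1e_k\,dX_i\big)_{k\le l}$
are independent centered normal vectors with covariance
$B_l=K^{(l)}+\sigma^2I$. Set
\[
R_n^{(l)}=\frac1n\sum_{i=1}^n{\rm x}_i{\rm x}_i^\top,\qquad
\Delta=R_n^{(l)}-B_l,\qquad \eps=\|\Delta\|_\infty .
\]
Finally, write $x_+=\max(x,0)$ and, for $t>0$,
\[
\delta_n(l,t)=\max\Big\{\sqrt{\frac{l+t}{n}},\ \frac{l+t}{n}\Big\}.
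\]

\section{Nuclear norm penalized estimator and its oracle inequality}

For $\mu>0$, the estimator of \citet{KLT16} is
\begin{equation}\label{est}
\hat A=\argmin_{A\in\cS_l^+}
\Big(\|R_n^{(l)}-\sigma^2I-A\|_2^2+\mu\|A\|_1\Big).
\end{equation}
We begin with the deterministic bound.

\begin{theorem}\label{th:det}
If $\mu\ge2\eps$, then
\begin{equation}\label{det}
\|\hat A-K\|_2^2\le\inf_{A\in\cS_l^+}
\Big\{\|A-K\|_2^2+\min\big\{2\mu\|A\|_1,\ \mu^2\rank(A)\big\}\Big\}.
\end{equation}
More precisely, let $\mu>0$ be arbitrary, and put $\nu=\mu/2+\eps$ and
$b=(\eps-\mu/2)_+$. Then, for all $A\in\cS_l^+$,
\begin{equation}\label{det2}
\|\hat A-K\|_2^2\le\|A-K\|_2^2
+\min\big\{2\nu\|A\|_1,\ \nu^2\rank(A)\big\}+lb^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $D=(\mu/2)I-\Delta$. Its eigenvalues lie in $[-b,\nu]$. On $\cS_l^+$, the
criterion in \eqref{est} equals $\|A\|_2^2-2\langle A,K-D\rangle$ plus a
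constant, so $\hat A$ is the projection of $K-D$ onto the convex set
$\cS_l^+$. Thus, for $A\in\cS_l^+$ and $H=A-\hat A$, we have
$\langle K-D-\hat A,H\rangle\le0$. Let $u_1,\dots,u_l$ be orthonormal
eigenvectors of $H$, with eigenvalues $h_j$, and let
$d_j=u_j^\top Du_j\in[-b,\nu]$. Then
\begin{align*}
\|\hat A-K\|_2^2-\|A-K\|_2^2&=2\langle K-\hat A,H\rangle-\|H\|_2^2\\
&\le2\langle D,H\rangle-\|H\|_2^2=\sum_{j=1}^l(2d_jh_j-h_j^2).
\end{align*}
A term with $h_j\le0$ is at most $2b|h_j|-h_j^2\le b^2$. A term with $h_j>0$ is
at most $2\nu h_j-h_j^2\le\min\{2\nu h_j,\nu^2\}$.

Let $J=\{j:h_j>0\}$. Since $A-H=\hat A$ is non-negative definite, we have
$h_j\le u_j^\top Au_j$, and $A$ is positive definite on the span of
$\{u_j:j\in J\}$. Therefore
\[
\sum_{j\in J}h_j\le\tr(A),\qquad |J|\le\rank(A),
\]
which proves \eqref{det2}. If $\mu\ge2\eps$, then $b=0$ and $\nu\le\mu$, and we
get \eqref{det}.
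\end{proof}

It remains to control $\eps$. Write ${\rm x}_i=B_l^{1/2}Z_i$, where the $Z_i$
are independent standard normal vectors in $\R^l$. Since
$\|B_l\|_\infty\le\kappa$,
\begin{equation}\label{whiten}
\eps=\|B_l^{1/2}MB_l^{1/2}\|_\infty\le\kappa\|M\|_\infty,
\qquad\text{where}\quad M=\frac1n\sum_{i=1}^nZ_iZ_i^\top-I .
\end{equation}
The next lemma is the usual net bound \citep[see][]{Vershynin}. We prove it so
that no concentration inequality has to be quoted.

\begin{lemma}\label{lem:net}
Let $t>0$ and $\delta=\delta_n(l,t)$. Then
\[
\PP\big(\|M\|_\infty>25\delta\big)\le e^{-3t},\qquad
\E\big(\|M\|_\infty-25\delta\big)_+^2\le\frac{64}{n}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be a maximal set of unit vectors with mutual distances greater
than $1/4$. The balls of radius $1/8$ around them are disjoint and lie in a
ball of radius $9/8$, so $|\mathcal N|\le9^l$. Each unit vector $u$ is within
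$1/4$ of some $v\in\mathcal N$, and then
$|u^\top Mu-v^\top Mv|=|(u-v)^\top M(u+v)|\le\|M\|_\infty/2$. Hence
$\|M\|_\infty\le2\max_{v\in\mathcal N}|v^\top Mv|$.

For a unit vector $v$, the variable $n\,v^\top Mv$ has the law of
$\chi_n^2-n$. Thus, for $|\theta|\le1/4$,
\[
\log\E e^{\theta n\,v^\top Mv}=n\Big(-\theta-\frac12\log(1-2\theta)\Big)
=n\sum_{k\ge2}\frac{(2\theta)^k}{2k}\le2n\theta^2 .
\]
Take $\theta=(l+t)/(4n\delta)=\frac14\min\{\sqrt{(l+t)/n},1\}$. Summing over
$\mathcal N$ and both signs,
\[
\E e^{\theta n\|M\|_\infty/2}\le2\cdot9^le^{2n\theta^2}\le e^{3l+(l+t)/8}.
\]
So $Y=\frac{l+t}{8\delta}(\|M\|_\infty-25\delta)$ satisfies
$\E e^Y\le e^{-3t}$. Markov's inequality gives the first claim. The second
follows from $Y_+^2\le e^Y$ and $\delta/(l+t)\le n^{-1/2}$.
\end{proof}

We can now prove Theorem~3 of \citet{KLT16}.

\begin{theorem}\label{th:main}
Let $n,l\ge1$, $t>0$, $c\ge50$ and $\mu=c\kappa\delta_n(l,t)$. Put
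\[
v_n(A,l,t)=\min\big\{\kappa\tr(A)\,\delta_n(l,t),\
\kappa^2\rank(A)\,\delta_n^2(l,t)\big\}.
\]
For every $K$ of the form \eqref{K}, of finite or infinite rank, with
probability at least $1-e^{-t}$,
\[
\|\hat A-K\|_2^2\le\inf_{A\in\cS_l^+}
\big\{\|A-K\|_2^2+c^2v_n(A,l,t)\big\}.
\]
\end{theorem}

\begin{proof}
By \eqref{whiten} and Lemma~\ref{lem:net}, we have $2\eps\le\mu$ with
probability at least $1-e^{-3t}\ge1-e^{-t}$. Apply \eqref{det} and use
$2c\le c^2$.
\end{proof}

Since $\mu$ depends on $t$, a bound on the risk does not follow merely by
integrating in $t$. It follows instead from \eqref{det2}, which holds for every
sample.

\begin{corollary}\label{cor:risk}
In the setting of Theorem~\ref{th:main}, with $C=(c+8)^2+64$,
\[
\E\|\hat A-K\|_2^2\le\|K-K^{(l)}\|_2^2+C\kappa^2\,\frac{(r\wedge l)(l+t)}{n}.
\]
\end{corollary}

\begin{proof}
Write $\delta=\delta_n(l,t)$. By \eqref{whiten} and Lemma~\ref{lem:net},
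$\E b^2\le64\kappa^2/n\le64\kappa^2\delta^2$. As $\nu\le\mu+b$, this gives
$\E\nu\le(\E\nu^2)^{1/2}\le(c+8)\kappa\delta$. Take expectations in
\eqref{det2} with $A=K^{(l)}$, whose rank is at most $r\wedge l$ and whose
trace is at most $\kappa(r\wedge l)$. The minimum contributes at most
$(c+8)^2\kappa^2(r\wedge l)\min\{\delta,\delta^2\}$, and
$\min\{\delta,\delta^2\}=(l+t)/n$. The last term contributes at most
$64\kappa^2l/n$.
\end{proof}

For $t\le l$ this is the risk bound from which \citet{KLT16} obtain their rates
on Sobolev classes by optimizing over $l$. It also gives the rate
$\kappa^2(r\wedge l)l/n$ uniformly over the class
\[
\cK_{r,l}(\lambda_{\max})=
\{K\in\cS_l^+:\ \rank(K)\le r,\ \|K\|_\infty\le\lambda_{\max}\}.
\]

\section{Optimality of the constants}\label{sec:exact}

Theorem~\ref{th:det} uses no property of $\Delta$ other than its symmetry and
its norm. The next proposition shows that it loses nothing. It is a matrix
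analogue of the optimal recovery bound for coordinatewise soft thresholding in
\citet{Donoho}.

\begin{proposition}\label{prop:exact}
Let $\mu\ge2\eps$ and $\nu=\mu/2+\eps$, and let $a_1,\dots,a_l$ be the
eigenvalues of $K^{(l)}$. Then
\[
\|\hat A-K\|_2^2\le\|K-K^{(l)}\|_2^2+\sum_{j=1}^l\min\{a_j,\nu\}^2,
\]
with equality if $\Delta=-\eps I$.
\end{proposition}

\begin{proof}
Apply the rank bound in \eqref{det2} to the matrix $A$ obtained from $K^{(l)}$
by setting the eigenvalues $a_j\le\nu$ to zero. Since $K-K^{(l)}$ is orthogonal
to $\cS_l$, this gives the inequality. If $\Delta=-\eps I$, then $\hat A$ is
the projection of $K^{(l)}-\nu I$ onto $\cS_l^+$. It has the eigenvectors of
$K^{(l)}$ and the eigenvalues $(a_j-\nu)_+=a_j-\min\{a_j,\nu\}$, so equality
holds.
\end{proof}

Thus, for every $K$ and $\mu\ge2\eps$, the infimum over $A$ of the right-hand
side of \eqref{det2} equals the largest loss of $\hat A$ over symmetric
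perturbations of norm $\eps$.

Theorem~1 of \citet{KLT16} asserts \eqref{det} with
$\frac18(1+\sqrt2)^2\mu^2<0.73\mu^2$ in place of $\mu^2$. This fails with
positive probability in model \eqref{model}. Take $l=r=1$,
$K=\lambda_1e_1\otimes e_1$ and $0<\mu<\lambda_1$. The scalar $R_n^{(1)}$ has a
positive density on $(0,\infty)$. Hence, for each $0<\gamma<1/2$, the event
$-\mu/2\le\Delta\le-\gamma\mu$ has positive probability. On this event
$\mu\ge2\eps$ and $\hat A=\lambda_1+\Delta-\mu/2$, so that
\[
\|\hat A-K\|_2^2\ge(1/2+\gamma)^2\mu^2 .
\]
For $\gamma=0.4$ this contradicts the printed bound at $A=K$. Letting
$\gamma\to1/2$ shows that no constant smaller than $1$ is possible.

The printed constant comes from \citet[Theorem~1]{Lounici}, whose proof, in the
arXiv version, drops a factor $2$ in front of the noise term. By \eqref{det2},
the printed inequality is true as it stands under the stronger hypothesis
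$\mu\ge2\sqrt2\,\eps$, since then $\nu^2\le\frac18(1+\sqrt2)^2\mu^2$.

\section{Minimax lower bound}

We finish with Theorem~15 of \citet{KLT16}, which shows that the rate
$(r\wedge l)l/n$ is optimal. The original proof relies on the metric entropy of
the Grassmannian. We use instead a Gaussian prior and Fano's inequality with a
small ball probability in place of a packing number. This form of Fano's method
is well known; see \citet{DW}, \citet{MaWu} and \citet{CGZ}.

\begin{theorem}\label{th:lower}
Let $r\ge1$, $2\le l\le n$, $\lambda_{\max}>0$ and $c_0=e^{-5}/1350$. For every
estimator $\hat K$,
\[
\sup_{K\in\cK_{r,l}(\lambda_{\max})}
\PP_K\Big(\|\hat K-K\|_2^2\ge
c_0(\lambda_{\max}\wedge\sigma^2)^2\,\frac{(r\wedge l)l}{n}\Big)\ge0.6 .
\]
\end{theorem}

\begin{proof}
Put $q=r\wedge\lfloor l/2\rfloor$, $p=l-q$, $d=pq$ and
$\eta=(\lambda_{\max}\wedge\sigma^2)/(15\sqrt n)$. Then $1\le q\le p\le n$ and
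$d\ge(r\wedge l)l/6$. Let $G$ be a $p\times q$ matrix with independent standard
normal entries and singular value decomposition
$G=\sum_{j\le q}s_ju_jv_j^\top$. Define
\[
K_G=\eta\sum_{j=1}^qs_jw_jw_j^\top\in\cS_l^+,\qquad
w_j=\binom{u_j}{v_j}\in\R^l .
\]
The nonzero eigenvalues of $K_G$ are the $2\eta s_j$, and its upper right
$p\times q$ block is $\eta G$. Apply Lemma~\ref{lem:net} to the $p$ rows of $G$
with $t=1$. Since $\delta_p(q,1)\le2$, with probability at least $1-e^{-3}$ we
have $\|G\|_\infty^2\le51p\le51n$, and hence
$K_G\in\cK_{r,l}(\lambda_{\max})$.

Let $\PP$ be the joint law of $G$ and a sample from \eqref{model} with
$K=K_G$. Let $\QQ$ be the joint law of $G$ and an independent sample with
$S=0$. The trajectories are determined by the coefficients
$\int_0^1e_k\,dX_i$. Those with $k>l$ are independent of $G$ and of the other
coefficients, and have the same law under $\PP$ and $\QQ$. With
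$y_j=2\eta s_j/\sigma^2$, the formula for the Kullback--Leibler divergence
between normal laws therefore gives
\[
{\rm KL}(\PP,\QQ)=\frac n2\,\E\sum_{j=1}^q\big(y_j-\log(1+y_j)\big)
\le\frac n4\,\E\sum_{j=1}^qy_j^2=\frac{n\eta^2d}{\sigma^4}\le\frac d{225}.
\]

Let $\eta\hat G$ be the upper right $p\times q$ block of the matrix
$(\langle\hat K,e_j\otimes e_k\rangle)_{j,k\le l}$, so that
$\|\hat K-K_G\|_2\ge\eta\|\hat G-G\|_F$. Put $\beta=e^{-5}$ and
$\Omega=\{\|\hat G-G\|_F^2<\beta d\}$. Under $\QQ$, the matrix $G$ is
independent of $\hat G$ and has a density bounded by $(2\pi)^{-d/2}$. Thus
\[
\QQ(\Omega)\le e^{d/2}\,\E_{\QQ}\,e^{-\|\hat G-G\|_F^2/(2\beta)}
\le e^{d/2}\beta^{d/2}=e^{-2d}.
\]
Passing to the indicator of $\Omega$ does not increase the divergence, and the
binary entropy is at most $\log2$. This gives Fano's inequality
\[
\PP(\Omega)\log\frac1{\QQ(\Omega)}\le{\rm KL}(\PP,\QQ)+\log2,
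\]
and so $\PP(\Omega)\le1/450+(\log2)/2<0.35$. Consequently, with
$\PP$-probability at least $0.65-e^{-3}>0.6$, we have
$K_G\in\cK_{r,l}(\lambda_{\max})$ and
\[
\|\hat K-K_G\|_2^2\ge\beta\eta^2d\ge
c_0(\lambda_{\max}\wedge\sigma^2)^2\,\frac{(r\wedge l)l}{n}.
\]
Conditioning on $G$ shows that this probability is at most the supremum in the
theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Chen et al.(2016)]{CGZ}
Chen, X., Guntuboyina, A., Zhang, Y., 2016. On Bayes risk lower bounds.
J. Mach. Learn. Res. 17.

\bibitem[Coles et al.(2019)]{Coles}
Coles, P.J., Cerezo, M., Cincio, L., 2019. Strong bound between trace distance
and Hilbert--Schmidt distance for low-rank states. arXiv:1903.11738.

\bibitem[Donoho(1995)]{Donoho}
Donoho, D.L., 1995. De-noising by soft-thresholding. IEEE Trans. Inform.
Theory 41, 613--627.

\bibitem[Duchi and Wainwright(2013)]{DW}
Duchi, J.C., Wainwright, M.J., 2013. Distance-based and continuum Fano
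inequalities with applications to statistical estimation. arXiv:1311.2669.

\bibitem[Koltchinskii et al.(2011)]{KLT11}
Koltchinskii, V., Lounici, K., Tsybakov, A.B., 2011. Nuclear-norm penalization
and optimal rates for noisy low-rank matrix completion. Ann. Statist. 39,
2302--2329.

\bibitem[Koltchinskii et al.(2016)]{KLT16}
Koltchinskii, V., Lounici, K., Tsybakov, A.B., 2016. Estimation of low-rank
covariance function. Stochastic Process. Appl. 126, 3952--3967. Preprint on
arXiv, April 2015.

\bibitem[Lounici(2014)]{Lounici}
Lounici, K., 2014. High-dimensional covariance matrix estimation with missing
observations. Bernoulli 20, 1029--1058. arXiv:1201.2577.

\bibitem[Ma and Wu(2013)]{MaWu}
Ma, Z., Wu, Y., 2013. Volume ratio, sparsity, and minimaxity under unitarily
invariant norms. arXiv:1306.3609.

\bibitem[Marushkevych et al.(2026)]{MPP}
Marushkevych, D., Pina, F., Podolskij, M., 2026. Weighted nuclear elastic net
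estimation of (near-) low-rank drift matrices in Ornstein--Uhlenbeck processes.
arXiv:2608.12838.

\bibitem[Oymak and Hassibi(2010)]{OH}
Oymak, S., Hassibi, B., 2010. New null space results and recovery thresholds
for matrix rank minimization. arXiv:1011.6326.

\bibitem[Shah et al.(2017)]{Shah}
Shah, N.B., Balakrishnan, S., Guntuboyina, A., Wainwright, M.J., 2017.
Stochastically transitive models for pairwise comparisons: statistical and
computational issues. IEEE Trans. Inform. Theory 63, 934--959.

\bibitem[Slawski et al.(2015)]{SLH}
Slawski, M., Li, P., Hein, M., 2015. Regularization-free estimation in trace
regression with symmetric positive semidefinite matrices. arXiv:1504.06305.

\bibitem[Vershynin(2012)]{Vershynin}
Vershynin, R., 2012. Introduction to the non-asymptotic analysis of random
matrices. In: Compressed Sensing: Theory and Applications. Cambridge University
Press, pp. 210--268.

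\bibitem[Watson(1992)]{Watson}
Watson, G.A., 1992. Characterization of the subdifferential of some matrix
norms. Linear Algebra Appl. 170, 33--45.

\bibitem[Xia and Koltchinskii(2016)]{XK}
Xia, D., Koltchinskii, V., 2016. Estimation of low rank density matrices:
bounds in Schatten norms and other distances. arXiv:1604.04600.

\end{thebibliography}

\end{document}
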